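# Weighted estimation for Archimax copulas with an unknown generator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Archimax copulas describe dependence at moderate and extreme levels through two functions, an Archimedean generator and a stable tail dependence function. Limit theory for their estimation has required a parametric generator. For an unspecified generator, Dietrich and Trutschnig (2026) recently proved consistency in two dimensions. By adapting the weighted estimating equation of Peng, Qian and Yang [*Bernoulli* **19** (2013) 492–520], we estimate both functions at the rate $n^{-1/2}$ in every dimension, up to the one exponent that the copula does not identify. No smoothness, moment or tail condition is needed. Under first-order differentiability, the estimators have Gaussian limits, and a jackknife empirical likelihood ratio has a chi-squared limit without smoothing. Estimation of the extreme-value attractor is thereby reduced to estimation of one real number.

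## 1. Introduction

Suppose that we observe $n$ independent copies $X_i=(X_{i1},\dots,X_{id})$ of a random vector whose marginal distribution functions $F_1,\dots,F_d$ are continuous and unknown. Its copula $C$ is called Archimax if
$$C(u_1,\dots,u_d)=\psi\{\ell(\phi(u_1),\dots,\phi(u_d))\}.\tag{1.1}$$
The generator $\psi:[0,\infty)\to[0,1]$ is continuous and convex with $\psi(0)=1$ and $\psi(\infty)=0$, and $\phi(u)=\inf\{s:\psi(s)\le u\}$. The function $\ell$ is a stable tail dependence function. In particular, it is convex, nondecreasing, homogeneous of order one and 1-Lipschitz in each argument, and $\ell(x)\ge\max_jx_j$. Its restriction to the unit simplex is the Pickands function $A$. We always exclude the copula $\min_ju_j$, for which $\psi$ is arbitrary.

The model is due to Capéraà, Fougères and Genest [1] for $d=2$, and to Mesiar and Jágr [9] and Charpentier et al. [2] in general. It contains all Archimedean and all extreme-value copulas. It also describes maxima over a random number of independent vectors with an extreme-value copula, in which case $\psi$ is the Laplace transform of that number.

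Put $U_{ij}=F_j(X_{ij})$ and
$$\hat U_{ij}=\frac1{n+1}\sum_{l=1}^nI(X_{lj}\le X_{ij}),\qquad \hat C_n(y)=\frac1n\sum_{i=1}^nI(\hat U_i\le y).$$
Chatelain, Fougères and Nešlehová [3] extended the rank-based estimators of Genest and Segers [6] to (1.1). If $Y$ has survival function $\psi$, their estimators are
$$\frac1{\hat A^P(t)}=\frac1{nE(Y)}\sum_{i=1}^n\min_j\frac{\phi(\hat U_{ij})}{t_j},\qquad 
\log\hat A^{CFG}(t)=E(\log Y)-\frac1n\sum_{i=1}^n\log\min_j\frac{\phi(\hat U_{ij})}{t_j}.$$
They proved weak convergence for a known or parametric generator, under tail and smoothness conditions. Ng, Hasan and Tarokh [10] fitted both functions by neural networks, without a consistency theorem. Recently, Dietrich and Trutschnig [4] determined which transforms of $\psi$ and $A$ are identified when $d=2$, and proved strong consistency of fully nonparametric estimators. To our knowledge, no rate, limit law or confidence procedure is available when both functions are unspecified, even for $d=2$.

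This article supplies all three, for every $d$. We start from an observation of Peng, Qian and Yang [12] about extreme-value copulas: each point of the curve $u\mapsto(u^{1-t},u^t)$ gives an equation for $A(t)$, and these equations can be combined with an arbitrary weight. In (1.1) the curves themselves are unknown. A compactly supported weight keeps the behavior of $\phi$ near $0$ out of the equation. Its behavior near $1$ still enters when $t$ approaches the boundary of the simplex. We control that part by viewing the curves as solutions of a differential equation that is contracting on the scale of $\phi$.

Section 2 defines the estimators and gives their rate and limit law. Section 3 treats confidence regions, and Section 4 the extreme-value attractor. All proofs are in Section 5.

## 2. Weighted estimation

For a pair $p$ of distinct indices and $y\in[0,1]^d$, let $y^p$ be $y$ with the coordinates outside $p$ replaced by $1$. Let $\operatorname{ave}_p$ denote the average over all pairs. For $U$ distributed as $C$, put
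$$W^p=C(U^p),\qquad K(w)=\operatorname{ave}_pP(W^p\le w),\qquad D(w)=K(w)-w,\qquad w\in\mathbb R.$$
Let $\phi'$ be the right derivative of $\phi$. There is a constant $a\in(0,1]$ such that
$$D(w)=a\,\phi(w)/|\phi'(w)|,\qquad0<w<1.\tag{2.1}$$
This formula goes back to [1]. Lemma 5.1 verifies it without smoothness assumptions. Rescale so that $\phi(1/2)=1$, and define
$$g(u)=\int_{1/2}^u\frac{dw}{D(w)},\quad \Phi=e^{-g},\quad \Psi(s)=\inf\{u:\Phi(u)\le s\},\quad T(u,s)=\Psi\{s\Phi(u)\}.\tag{2.2}$$
Then $\Phi=\phi^{1/a}$ and $T(u,s)=\psi\{s^a\phi(u)\}$.

Functions of one variable act on vectors coordinatewise, and $\mathbf1=(1,\dots,1)$. The homogeneous function $L(x)=\ell(x^a)^{1/a}$ is determined by its values on $\mathcal S=\{x\in[0,1]^d:\max_jx_j=1\}$. By (1.1),
$$C\{T(u,x)\}=T\{u,L(x)\},\qquad0<u<1,\ x\in\mathcal S.\tag{2.3}$$
Thus $C$ determines $\Phi$, and then $L$ by (2.3) with $u$ near $1$. Conversely, $C=\Psi\circ L\circ\Phi$. So $(\Phi,L)$ is exactly the identified part of $(\psi,\ell)$, as shown in [4] for $d=2$.

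Let $\hat K$ be the empirical distribution function of the $n\binom d2$ numbers
$$\hat W_i^p=\frac1{n+1}\sum_{l\ne i}I(\hat U_l\le\hat U_i^p),$$
and put $\hat D(w)=\hat K(w)-w$. Since $\hat W_i^p\le\hat U_{ij}-1/(n+1)$ for $j\in p$, we have $\hat D(0)\ge1/n$ and $\min(w/n,1-w)\le\hat D(w)\le1-w$. We can therefore define $\hat g,\hat\Phi,\hat\Psi,\hat T$ by (2.2) with $\hat D$ in place of $D$. For $d=2$, this is the generator construction of Genest and Rivest [5], which is also the first step in [4].

Fix a continuous probability density $\lambda$ such that
$$\operatorname{supp}\lambda\subset[u_0,u_1]\subset(0,1),\qquad C(u_0\mathbf1)>0.\tag{2.4}$$
The last requirement holds for every copula if $u_0>1-1/d$, and for every $u_0$ if $\psi$ is positive. Following [12], we define $\hat L(x)$ as the smallest solution $\theta\ge0$ of
$$\int_0^1\big[\hat C_n\{\hat T(u,x)\}-\hat T(u,\theta)\big]\lambda(u)\,du=0.\tag{2.5}$$
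A solution exists because $\int\hat T(u,\theta)\lambda(u)\,du$ decreases continuously from $1$ and reaches $0$.

**Theorem 2.1.** *Let $C$ be an Archimax copula, let (2.4) hold, and let $J\subset(0,1)$ be compact. There are $c,M>0$ such that, for all $n\ge2$ and $0<\delta\le c$,*
$$P\Big(\sup_{\mathcal S}|\hat L-L|+\sup_J|\hat\Phi-\Phi|>\delta\Big)\le Me^{-cn\delta^2}.$$
*The constants can be chosen to serve for all Archimax copulas in a supremum-norm neighborhood of $C$.*

For the limit law, call $x\in\mathcal S$ *regular* if $\partial L/\partial x_j$ exists at $x$ for every $j$ with $x_j>0$. For such $j$, put $\pi_j=x_j\,\partial\log L(x)/\partial x_j$. Sums involving $\pi_j$ run over these indices only, and $\sum_j\pi_j=1$ by Euler's identity. Abbreviate
$$v=(v_1,\dots,v_d)=T(u,x),\qquad v_0=T\{u,L(x)\}.$$
Let $\alpha$ and $\beta$ be bounded measurable functions on $[0,1]^d$ and $[0,1]$, and let $\alpha_j$ be $\alpha$ with all arguments but the $j$th equal to $1$. Define
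$$\gamma(u)=\operatorname{ave}_pE\Big[\alpha(U^p)\frac{I(W^p\le u)-I(W^p\le1/2)}{D^2(W^p)}\Big]-\int_{1/2}^u\frac{\beta(w)}{D^2(w)}\,dw,$$
where $0/0=0$, and
$$B(x)=\frac{\displaystyle\int\Big[D(v_0)\sum_j\pi_j\Big\{\gamma(v_j)-\gamma(v_0)+\frac{\alpha_j(v_j)}{D(v_j)}\Big\}-\alpha(v)\Big]\lambda(u)\,du}{\displaystyle\int D(v_0)\lambda(u)\,du}.$$
Write $\zeta(u;y)$ and $\xi(x;y)$ for the values of $\gamma(u)$ and $B(x)$ at
$$\alpha=I(y\le\cdot)-C,\qquad\beta=\operatorname{ave}_pI\{C(y^p)\le\cdot\}-K.\tag{2.6}$$

**Theorem 2.2.** *Assume in addition that $\phi$ is differentiable on $(0,1)$, and let $\mathcal S_0\subset\mathcal S$ be a compact set of regular points. Let $(\alpha,\beta)$ be the centered Gaussian process with the covariance of (2.6) at $y=U$. Then*
$$\sqrt n\,(\hat L-L,\ \hat\Phi-\Phi)\rightsquigarrow(LB,\ -\Phi\gamma)$$
*in the supremum norms over $\mathcal S_0$ and $J$. The limit is Gaussian with continuous paths, and $E\{B(x)B(x')\}=E\{\xi(x;U)\xi(x';U)\}$.*

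*If all points of $\mathcal S$ are regular and $C$ has support $[0,1]^d$, then $\operatorname{var}B(x)>0$ whenever $x$ has at least two positive coordinates.*

**Remark 2.1.** The differentiability of $\phi$ is automatic if $\psi$ is $d$-monotone with $d\ge3$. Theorem 2.1 does not need it, and it also covers generators that vanish at a finite point and copulas with singular components. We do not impose shape constraints on $(\hat\Phi,\hat L)$. By the triangle inequality, any approximately nearest pair coming from an Archimax copula has the same rate.

**Remark 2.2.** The proof of weak convergence uses independence only for the absence of ties and the convergence of the empirical distribution function of $(U_i,(W_i^p)_p)$, where $W_i^p=C(U_i^p)$. That convergence also holds for stationary sequences with strong mixing coefficients $O(k^{-r})$, $r>1$, by Rio [13, Theorem 7.3]. To apply his theorem, spread a possible atom of $W^p$ at $0$ over $(-1,0)$ by independent noise. Hence the convergence in Theorem 2.2 extends to such sequences without ties, with long-run covariances.

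**An example.** The generator $\psi(s)=1/\log(e+s)$ is completely monotone, so (1.1) is a copula for every $\ell$. Here $E(Y)=E(\log Y)=\infty$, and $\hat A^P$ and $\hat A^{CFG}$ as displayed above are undefined even if $\psi$ is known. Theorem 2.1 applies for every $\ell$. Theorem 2.2 applies with $\mathcal S_0=\mathcal S$ if, for instance, $\ell$ is logistic.

## 3. Jackknife empirical likelihood method

The covariance in Theorem 2.2 involves the derivatives of $L$ and is awkward to estimate directly. The jackknife empirical likelihood of Jing, Yuan and Zhou [7] avoids this step. For $\psi(s)=e^{-s}$, Peng, Qian and Yang [12] applied it to a kernel-smoothed equation, assuming bounds on the second derivatives of $C$. We instead center the pseudo-values at the estimator. A first-order expansion then suffices, and integration against $\lambda$ provides all the smoothing that it needs.

Let $\theta_0\in\mathbb R^k$ be a continuously differentiable function of finitely many values $L(x)$ at regular points and values $\Phi(u)$ with $0<u<1$. Let $\hat\theta$ be its plug-in estimator, and let $\hat\theta_{-i}$ be the same estimator recomputed, ranks included, without $X_i$. Put
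$$\hat V_i=\hat\theta+(n-1)\Big(\frac1n\sum_{l=1}^n\hat\theta_{-l}-\hat\theta_{-i}\Big)$$
and
$$R(\theta)=\sup\Big\{\prod_{i=1}^n(np_i):\ p_i\ge0,\ \sum_{i=1}^np_i=1,\ \sum_{i=1}^np_i\hat V_i=\theta\Big\}.$$
By Theorem 2.2, $\sqrt n(\hat\theta-\theta_0)$ is asymptotically $N(0,\Sigma)$ for some $\Sigma$.

**Theorem 3.1.** *Suppose that (2.4) holds, $\phi$ is differentiable on $(0,1)$ and $\Sigma$ is nonsingular. Then $-2\log R(\theta_0)\stackrel d\to\chi^2(k)$.*

Consequently, the values of $\theta$ for which $-2\log R(\theta)$ lies below a given quantile of $\chi^2(k)$ form a confidence region of the corresponding asymptotic level.

**Remark 3.1.** The proof also shows that the sample covariance matrix of the $\hat V_i$ converges almost surely to $\Sigma$. Thus the ordinary delete-one jackknife variance estimator is consistent.

## 4. The extreme-value attractor

For $b>0$, write $L_b(x)=L(x^{1/b})^b$, so that $\ell=L_a$. Suppose that
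$$1-\psi\text{ is regularly varying at }0\text{ with index }\rho\in(0,1].\tag{4.1}$$
By [2, Proposition 6.1], $C$ is then attracted to the extreme-value copula with stable tail dependence function $\ell^*(x)=\ell(x^{1/\rho})^\rho=L_{a\rho}(x)$. Both $\ell$ and $\ell^*$ thus belong to the one-parameter family $(L_b)$. A member of this family is determined by its extremal coefficient $L_b(\mathbf1)$.

**Theorem 4.1.** (i) *Under the conditions of Theorem 2.1, let $\hat\vartheta$ be any consistent estimator of $\vartheta=L_b(\mathbf1)$, and put $\hat b=\log\hat\vartheta/\log\hat L(\mathbf1)$. Then*
$$\sup_{x\in\mathcal S}\big|\hat L(x^{1/\hat b})^{\hat b}-L_b(x)\big|=O_p\big(n^{-1/2}+|\hat\vartheta-\vartheta|\big).$$

(ii) *Among distributions whose copulas are Archimax and satisfy (4.1), no estimator of $\ell^*(\mathbf1)$ is uniformly consistent over a supremum-norm neighborhood of any given copula.*

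In particular, $\ell$ is estimated at the rate $n^{-1/2}$ once its extremal coefficient is fixed. For the attractor, exactly one real parameter escapes the locally uniform rate of Theorem 2.1.

## 5. Proofs

Constants $c,M$ may change from line to line. We work on the almost sure event that there are no ties. Let $C_n$ and $K_n$ be the empirical distribution functions of the $U_i$ and of all $W_i^p=C(U_i^p)$. Put
$$\alpha_n=\sqrt n(C_n-C),\qquad\beta_n=\sqrt n(K_n-K),\qquad\varepsilon_n=\frac{\|\alpha_n\|_\infty+\|\beta_n\|_\infty}{\sqrt n}+\frac2n.$$
Since $\hat W_i^p=\{nC_n(U_i^p)-1\}/(n+1)$,
$$|\hat W_i^p-W_i^p-n^{-1/2}\alpha_n(U_i^p)|\le2/n.\tag{5.1}$$
Hence $K_n(w-\varepsilon_n)\le\hat K(w)\le K_n(w+\varepsilon_n)$, and so
$$D(w-\varepsilon)-2\varepsilon\le\hat D(w)\le D(w+\varepsilon)+2\varepsilon\tag{5.2}$$
holds for all $w$ with $\varepsilon=\varepsilon_n$. Likewise $|\hat U_{ij}-U_{ij}|\le\varepsilon_n$, which gives $\|\hat C_n-C\|_\infty\le(d+1)\varepsilon_n$.

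**Lemma 5.1.** *Formula (2.1) holds with $0<a\le1$.*

**Proof.** First let $d=2$, and let subscripts denote partial derivatives, which exist almost everywhere. Conditioning on the first coordinate of $U$ and integrating by parts in the second gives
$$E\{C(U)-w\}_+=\tfrac12(1-w)^2-\iint_{C>w}C_1C_2.$$
Put $a=2\iint_{\ell<1}\ell_1\ell_2$. The substitution $u=\psi(x)$ and the homogeneity of $\ell$ yield
$$\int_w^1D=\iint_{\ell<\phi(w)}\psi'(\ell)^2\ell_1\ell_2=a\int_0^{\phi(w)}r\psi'(r)^2\,dr=a\int_w^1\frac{\phi}{|\phi'|}.$$
Taking right derivatives gives (2.1). The constant $a$ does not depend on $\psi$. For $\psi(s)=e^{-s}$ we obtain $w-aw\log w\le1$, so $a\le1$. If $a=0$, then $C(U)$ is uniform and bounded by both coordinates of $U$, so the coordinates are equal.

For general $d$, average over the pairs, at least one of which is not comonotone. ∎

The next lemma controls the estimated curves all the way up to $1$, even though $D$ vanishes there.

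**Lemma 5.2.** *Let $0<u_*<1$, $0<\varepsilon\le u_*/2$ and $\kappa=|\phi'(u_*/2)|$. If (5.2) holds for $u_*\le w<1$, then*
$$|\phi\{\hat T(u,s)\}-s^a\phi(u)|\le3\kappa\varepsilon/a,\qquad u_*\le u<1,\quad0\le s\le1.$$

**Proof.** The case $s=0$ is trivial. Extend $\phi$ by zero to the right of $1$, so that $|\phi'|D=a\phi$ on $(0,\infty)$. The function $w(t)=\hat T(u,e^{-t})$ solves $\hat g\{w(t)\}=\hat g(u)+t$. It is increasing, with right derivative $\hat D\{w(t)\}$. By (5.2), the Lipschitz functions $z_\pm(t)=\phi\{w(t)\pm\varepsilon\}$ satisfy
$$z_-'\le-az_-+2\kappa\varepsilon,\qquad z_+'\ge-az_+-2\kappa\varepsilon,\qquad|z_\pm(0)-\phi(u)|\le\kappa\varepsilon.$$
Integrating these inequalities gives
$$e^{-at}\phi(u)-3\kappa\varepsilon/a\le z_+(t)\le\phi\{w(t)\}\le z_-(t)\le e^{-at}\phi(u)+3\kappa\varepsilon/a.\qquad∎$$

**Proof of Theorem 2.1.** We show that both errors are at most $M\varepsilon_n$ whenever $\varepsilon_n\le c$.

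By (2.1), $D$ is bounded away from zero on compact subsets of $(0,1)$. Take reciprocals in (5.2), integrate, and shift the variable of integration by $\pm\varepsilon_n$. This gives
$$\sup_{J'}|\hat g-g|\le M\varepsilon_n\tag{5.3}$$
for any fixed compact $J'\subset(0,1)$, and hence the bound for $\hat\Phi$.

Let $u\in[u_0,u_1]$ and $x\in\mathcal S$. By Lemma 5.2 with $u_*=u_0$, the numbers $\ell[\phi\{\hat T(u,x)\}]$ and $\phi(u)\ell(x^a)$ differ by at most $M\varepsilon_n$. Some $x_j$ equals $1$, so both lie in $[\phi(u_1),\infty)$, where $\psi$ is Lipschitz. Together with the bound for $\hat C_n-C$, this gives
$$|\hat C_n\{\hat T(u,x)\}-T\{u,L(x)\}|\le M\varepsilon_n.\tag{5.4}$$

Define $\theta_*$ by $T(u_0,\theta_*)=C(u_0\mathbf1)/2$, so that $1\le L(x)\le L(\mathbf1)<\theta_*$. For $u\in[u_0,u_1]$ and $\theta\in[1/2,\theta_*]$, the point $T(u,\theta)$ stays in a compact subset of $(0,1)$ and solves $g(T)=g(u)-\log\theta$. Since $g'\ge1$, (5.3) implies $|\hat T(u,\theta)-T(u,\theta)|\le M\varepsilon_n$. Moreover, $\partial T/\partial\theta=-D(T)/\theta\le-c$ almost everywhere.

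By (5.4), the left side of (2.5) is therefore negative at $\theta=L(x)-M\varepsilon_n$ and positive at $\theta=L(x)+M\varepsilon_n$, for a suitable $M$. It is monotone in $\theta$, so $\sup_{\mathcal S}|\hat L-L|\le M\varepsilon_n$.

Kiefer's inequality [8] states that the supremum norm of a $d$-variate empirical process exceeds $r$ with probability at most $M_de^{-r^2}$, for every distribution and every $n$. Apply it to $\alpha_n$ and to the contribution of each pair to $\beta_n$. We obtain $P(\varepsilon_n>\delta)\le Me^{-cn\delta^2}$ with constants depending only on $d$, which proves the inequality.

It remains to check local uniformity. We have $D(w)\le a(1-w)$, $\phi=e^{-ag}$ and $|\phi'|=a\phi/D$. So the constants above depend on $C$ only through lower bounds for $C(u_0\mathbf1)$ and for $D$ on a fixed compact interval. If copulas converge uniformly to $C$, their functions $K$ converge weakly, and hence in the Lévy metric. Their functions $D$ then satisfy (5.2) with $\varepsilon\to0$. Both lower bounds therefore persist near $C$. ∎

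From here to the end of the proof of Theorem 3.1, $\phi$ is differentiable. Then $D$ is continuous on $(0,1)$, and no $W^p$ has an atom there. For regular $x$, put
$$\Delta(x)=\int\Big[\alpha(v)+D(v_0)\sum_j\pi_j\Big\{\gamma(u)-\gamma(v_j)-\frac{\alpha_j(v_j)}{D(v_j)}\Big\}\Big]\lambda(u)\,du.$$
The following deterministic lemma serves for both the limit law and the jackknife. Quantities with superscript $(0)$ or $(1)$ depend on $n$.

**Lemma 5.3.** *For $m=0,1$, let $K^{(m)}$ be either $K$ or a version of $\hat K$ computed from some sample, and define $D^{(m)},g^{(m)},T^{(m)}$ accordingly. Suppose that $r_n\to\infty$ and that, locally uniformly on $(0,1)$, $K^{(m)}\to K$ and*
$$r_n\int_w^1\{K^{(0)}-K^{(1)}\}\to\eta(w):=\operatorname{ave}_pE\{\alpha(U^p)I(W^p>w)\}-\int_w^1\beta.\tag{5.5}$$

(i) *Then $r_n\{g^{(1)}-g^{(0)}\}\to\gamma$ locally uniformly.*

(ii) *If $w^{(m)}\to w\in(0,1)$, $s^{(m)}\to s>0$ and $z=T(w,s)>0$, then $z^{(m)}=T^{(m)}(w^{(m)},s^{(m)})\to z$ and*
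$$\frac{r_n(z^{(1)}-z^{(0)})}{D(z)+o(1)}=\gamma(w)-\gamma(z)+\frac{r_n(w^{(1)}-w^{(0)})}{D(w)+o(1)}-r_n\log\frac{s^{(1)}}{s^{(0)}}+o(1).$$

(iii) *If $\theta^{(m)}\to L(x)$ and $r_n\int\{T^{(1)}(u,\theta^{(1)})-T^{(0)}(u,\theta^{(0)})\}\lambda(u)\,du\to\Delta(x)$, then $r_n\log(\theta^{(1)}/\theta^{(0)})\to B(x)$.*

**Proof.** Let $\eta_n$ be the left side of (5.5), and put $h_n=1/(D^{(0)}D^{(1)})$. Then
$$r_n\{g^{(1)}(u)-g^{(0)}(u)\}=-\int_{1/2}^uh_n\,d\eta_n,\qquad\gamma(u)=-\int_{1/2}^uD^{-2}\,d\eta.$$
On a compact interval, $h_n\to D^{-2}$ uniformly. The total variation of $h_n$ stays bounded there because the $K^{(m)}$ are monotone. Integration by parts gives $\int_{1/2}^u h_n\,d(\eta_n-\eta)\to0$ uniformly. Since $\eta$ is continuous and of bounded variation, $\int_{1/2}^u(h_n-D^{-2})\,d\eta\to0$ uniformly as well, and $\gamma$ is continuous. This proves (i).

In (ii), $z^{(m)}\to z$ because $g^{(m)}\to g$ locally uniformly and $g$ is strictly increasing. Subtracting the two equations $g^{(m)}(z^{(m)})=g^{(m)}(w^{(m)})-\log s^{(m)}$ gives
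$$\int_{z^{(0)}}^{z^{(1)}}\frac1{D^{(0)}}=(g^{(1)}-g^{(0)})(w^{(1)})-(g^{(1)}-g^{(0)})(z^{(1)})+\int_{w^{(0)}}^{w^{(1)}}\frac1{D^{(0)}}-\log\frac{s^{(1)}}{s^{(0)}}.$$
Multiply by $r_n$ and use (i).

For (iii), apply (ii) with $w^{(m)}=u$ and $s^{(m)}=\theta^{(m)}$. The $o(1)$ terms are uniform in $u\in[u_0,u_1]$, so
$$\Delta(x)=\int D(v_0)\{\gamma(u)-\gamma(v_0)\}\lambda\,du-\Big\{\int D(v_0)\lambda\,du+o(1)\Big\}r_n\log\frac{\theta^{(1)}}{\theta^{(0)}}+o(1).$$
Solve for the logarithm and use $\sum_j\pi_j=1$. ∎

Only the integral of $\hat K$ enters (5.5). That smooth functionals of Kendall's process need no density assumptions was noted by van der Vaart and Wellner [15].

We shall also use the following consequence of the extended continuous mapping theorem [14, Theorem 1.11.1].

**(A)** Suppose that $C_n\to C$ and that $(f_{nl})_{l\le n}$ is a bounded array. Suppose also that, for $C$-almost every $y'$, we have $f_{nl_n}\to f(y')$ along every subsequence on which $U_{l_n}\to y'$. Then $n^{-1}\sum_lf_{nl}\to Ef(U)$.

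**Proof of Theorem 2.2.** Lower orthants and the sets $\{y:C(y^p)\le w\}$ form a Donsker class. Thus $(\alpha_n,\beta_n)\rightsquigarrow(\alpha,\beta)$, where the limit is continuous and $\alpha(\mathbf1)=\beta(1)=0$. By almost sure representation [14, Theorem 1.10.4 and Addendum 1.10.5], we may assume uniform convergence and argue pathwise. In particular, $\varepsilon_n=O(n^{-1/2})$.

*Step 1: the generator.* For $w_n\to w\in(0,1)$,
$$\sqrt n\int_{w_n}^1(K-\hat K)=\operatorname{ave}_p\frac1n\sum_{l=1}^n\sqrt n\{(\hat W_l^p-w_n)_+-(W_l^p-w_n)_+\}-\int_{w_n}^1\beta_n.$$
By (5.1), the summands are bounded. They tend to $\alpha(y^p)I\{C(y^p)>w\}$ if $U_l\to y$ and $C(y^p)\ne w$. Hence (A) gives (5.5) with $K^{(0)}=K$, $K^{(1)}=\hat K$ and $r_n=\sqrt n$. Also, $\hat K\to K$ locally uniformly by (5.2). Lemma 5.3(i) proves the assertion for $\hat\Phi$.

*Step 2: the curves.* Fix $u\in[u_0,u_1]$ and $x_n\to x$ in $\mathcal S_0$, and write $\hat v=\hat T(u,x_n)$. By Lemma 5.2, $\hat v\to v$. Let $q_j$ be the order statistic of $U_{1j},\dots,U_{nj}$ with rank $\lfloor(n+1)\hat v_j\rfloor$, where ranks $0$ and $n+1$ give $0$ and $1$. Then $\hat C_n(\hat v)=C_n(q)$. The $j$th margin of $C_n$ at $q_j$ is within $1/n$ of $\hat v_j$, so $\sqrt n(q_j-\hat v_j)\to-\alpha_j(v_j)$. We claim that
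$$\sqrt n\{\phi(q_j)-x_{nj}^a\phi(u)\}\to\begin{cases}-a\phi(v_j)\{\gamma(u)-\gamma(v_j)-\alpha_j(v_j)/D(v_j)\},&x_j>0,\\0,&x_j=0.\end{cases}\tag{5.6}$$
For $x_j>0$, this follows from Lemma 5.3(ii) and $\phi'=-a\phi/D$.

Suppose that $x_j=0$. Then $\alpha_j(v_j)=\alpha(\mathbf1)=0$ and $\phi$ is Lipschitz near $1$, so we may replace $q_j$ by $\hat v_j$. For $0<\delta<1/2$, define $\varepsilon_n(\delta)$ as $\varepsilon_n$ with the suprema restricted to $[1-2\delta,1]^d$ and $[1-2\delta,1]$.

Let $\varepsilon_n<\delta$ and $w\ge1-\delta$. If $W_l^p<1-2\delta$, then $\hat W_l^p\le w$ and $W_l^p\le w-\varepsilon_n(\delta)$. Otherwise $U_l^p\in[1-2\delta,1]^d$, and (5.1) gives $|\hat W_l^p-W_l^p|\le\varepsilon_n(\delta)$. Therefore (5.2) holds on $[1-\delta,1)$ with $\varepsilon=\varepsilon_n(\delta)$.

Choose $s\in(0,1)$ with $T(u,s)>1-\delta$. For large $n$, we have $\hat T(u,s)\ge1-\delta$ and $x_{nj}\le s$. Since $\hat v_j=\hat T\{\hat T(u,s),x_{nj}/s\}$, two applications of Lemma 5.2 give
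$$|\phi(\hat v_j)-x_{nj}^a\phi(u)|\le3|\phi'(1/4)|\,\varepsilon_n(\delta)/a+M(x_{nj}/s)^a\varepsilon_n.$$
The last term is $o(n^{-1/2})$. Moreover, $\lim_n\sqrt n\,\varepsilon_n(\delta)$ tends to $0$ with $\delta$, because $\alpha$ and $\beta$ are continuous and vanish at $\mathbf 1$ and $1$. This proves (5.6).

*Step 3: the estimating equation.* Pass from $\phi(u)x_n^a$ to $\phi(q)$ in the argument of $\ell$, one coordinate at a time. Coordinates with $x_j=0$ contribute $o(n^{-1/2})$, since $\ell$ is Lipschitz.

For the other coordinates we use a standard property of convex functions. If they converge pointwise to a function differentiable at an interior point, then their difference quotients over intervals shrinking to that point converge to the derivative. Here that derivative equals $\pi_j\phi(v_0)/\phi(v_j)$. Since $\psi'\{\phi(v_0)\}=-D(v_0)/\{a\phi(v_0)\}$, it follows from (5.6) that
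$$\sqrt n\big[\hat C_n(\hat v)-T\{u,L(x_n)\}\big]=\alpha_n(q)+\sqrt n\big[C(q)-C\{T(u,x_n)\}\big]$$
converges to the expression in square brackets in $\Delta(x)$.

The bound (5.4) allows us to integrate this limit against $\lambda$. By (2.5) and Lemma 5.3(iii), $\sqrt n\log\{\hat L(x_n)/L(x_n)\}\to B(x)$. This holds for every convergent sequence in the compact set $\mathcal S_0$. Hence $B$ is continuous and the convergence is uniform. Each $B(x)$ and $\gamma(u)$ is an integral of $(\alpha,\beta)$ against finite signed measures, which gives Gaussianity and the covariance.

*Step 4: the variance.* By Fubini's theorem, $\xi(x;y)$ is a constant plus a linear combination of functions of the forms
$$\int I(y\le v)\lambda\,du,\quad\int I(y_j\le v_j)\frac{D(v_0)}{D(v_j)}\lambda\,du,\quad E\{f(W^p)I(y\le U^p)\},\quad\int_{C(y^p)}^1f.\tag{5.7}$$
The first has a nonzero coefficient, and
$$f(w)=D^{-2}(w)\int D(v_0)\Big\{\sum_j\pi_jI(w\le v_j)-I(w\le v_0)\Big\}\lambda\,du$$
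is continuous with compact support in $(0,1)$. All functions in (5.7) are continuous in $y\in[0,1]^d$. So $\xi(x;\cdot)$ is continuous at every regular $x$, and $\zeta(u;\cdot)$ is continuous for the same reason.

Under the additional assumptions, zero variance would force $\xi(x;\cdot)\equiv0$. Choose a pair $p$ on which $x$ is positive, and $u$ with $\lambda(u)>0$. Set the coordinates of $y$ outside $p$ to zero. Take the mixed difference in the remaining two over the rectangle with corners $T(u,x)$ and $T(u+h,x)$, whose sides are $O(h)$.

The first function in (5.7) contributes $\lambda(u)h+o(h)$. Functions of at most one of the two coordinates contribute zero. The remaining two contribute $o(h)$, because $C(y^p)$ is differentiable and $f$ is continuous. Thus $\xi(x;\cdot)\not\equiv0$. ∎

Theorem 3.1 rests on the following expansion.

**Lemma 5.4.** *For regular $x$ and $0<u<1$, almost surely,*
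$$\max_i\big|n\{\hat L(x)-\hat L_{-i}(x)\}-L(x)\xi(x;U_i)\big|\to0,\qquad\max_i\big|n\{\hat\Phi(u)-\hat\Phi_{-i}(u)\}+\Phi(u)\zeta(u;U_i)\big|\to0.$$

**Proof.** Work on the event $\varepsilon_n\to0$. Deleting one observation changes $C_n$ and $K_n$ by at most $1/(n-1)$. By (5.2) and the proof of Theorem 2.1, the leave-one-out estimators are therefore consistent, uniformly in $i$.

By compactness and the continuity of $\xi$ and $\zeta$, it suffices to consider indices $i=i_n$ along a subsequence on which $U_i\to y$. Let $(\alpha,\beta)$ be given by (2.6). We apply Lemma 5.3 with $K^{(0)}=\hat K_{-i}$, $K^{(1)}=\hat K$ and $r_n=n$.

For $l\ne i$ we have the exact identities
$$n(\hat W_l^p-\hat W_{l,-i}^p)=I(U_i\le U_l^p)-\hat W_l^p,\qquad n(\hat U_{lj}-\hat U_{lj,-i})=I(U_{ij}\le U_{lj})-\hat U_{lj}.\tag{5.8}$$
Also, for any numbers $h_l$ and $h_l'$,
$$n\Big(\frac1n\sum_lh_l-\frac1{n-1}\sum_{l\ne i}h_l'\Big)=h_i-\frac1{n-1}\sum_{l\ne i}h_l'+\frac1n\sum_{l\ne i}n(h_l-h_l').\tag{5.9}$$
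First take $h_l=(\hat W_l^p-w_n)_+$ with $w_n\to w\in(0,1)$, and let $h_l'$ be its leave-one-out version. By (5.8) and (A), the expression (5.9) tends to
$$\{C(y^p)-w\}_+-E(W^p-w)_++E\{\alpha(U^p)I(W^p>w)\}.$$
Averaging over $p$ gives (5.5), and hence the assertion for $\hat\Phi$.

For $\hat L$, consider only indices $j$ with $x_j>0$. Put
$$\Lambda(z)=\int_z^1\lambda,\qquad Z_j(y')=T(y_j',1/x_j),\qquad\hat Z_{lj}=\hat T(\hat U_{lj},1/x_j).$$
For $0<u<1$, the inequalities $\hat Z_{lj}\le u$ and $\hat U_{lj}\le\hat T(u,x_j)$ are equivalent. Therefore
$$\int\hat C_n\{\hat T(u,x)\}\lambda(u)\,du=\frac1n\sum_lh_l,\qquad h_l=\Lambda(\max_j\hat Z_{lj}).$$
Let $h_l'$ again be the leave-one-out version. By (2.5) and Lemma 5.3(iii), it remains to show that (5.9) tends to $\Delta(x)$.

The same equivalence shows that $\hat Z_{lj}$ and $\hat Z_{lj,-i}$ tend to $Z_j(y')$ whenever $U_l\to y'$. In particular, the first two terms on the right of (5.9) together tend to $\int\alpha(v)\lambda\,du$.

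For the last term, let $U_l\to y'$ and $z=\max_jZ_j(y')$. If $z\notin[u_0,u_1]$, then eventually $h_l=h_l'$. Otherwise only the indices with $Z_j(y')=z$ matter. For these, $n(\hat Z_{lj}-\hat Z_{lj,-i})$ is bounded by (5.8) and Lemma 5.3(ii). By compactness, the array $n(h_l-h_l')$ is bounded. If the maximizing index $j$ is unique and $y_j'\ne y_j$, the same lemma gives
$$n(h_l-h_l')\to\lambda(z)D(z)\Big\{\gamma(z)-\gamma(y_j')-\frac{\alpha_j(y_j')}{D(y_j')}\Big\},\qquad y_j'=T(z,x_j).\tag{5.10}$$

To integrate (5.10), we need the joint law of the maximum of the $Z_j=Z_j(U)$ and the maximizing index. Their distribution function is $\psi[\ell\{(x_j^a\phi(z_j))_j\}]$. As in Step 3, its difference quotients in $z_j$ converge to $\pi_jD(v_0)/D(u)$ when all arguments tend to $u$, uniformly in $u\in[u_0,u_1]$.

Partition an interval $(u',u'']\subset[u_0,u_1]$ by points $t_m$. Then
$$\begin{aligned}\sum_mP(t_{m-1}<Z_j\le t_m,\ Z_k\le t_{m-1}\ \forall k\ne j)&\le P(u'<Z_j\le u'',\ Z_k<Z_j\ \forall k\ne j)\\&\le P(u'<Z_j\le u'',\ Z_k\le Z_j\ \forall k\ne j)\\&\le\sum_mP(t_{m-1}<Z_j\le t_m,\ Z_k\le t_m\ \forall k\ne j).\end{aligned}$$
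As the mesh tends to zero, both sums converge to $\int_{u'}^{u''}\pi_jD(v_0)/D(u)\,du$. So, when the maximum lies in $[u_0,u_1]$, the maximizing index is almost surely unique. On the event that this index is $j$, the maximum has density $\pi_jD(v_0)/D(u)$.

By (A) and (5.10), the last term of (5.9) tends to $\Delta(x)-\int\alpha(v)\lambda\,du$. ∎

**Proof of Theorem 3.1.** Put $Q_i=\hat V_i-\theta_0$. By Lemma 5.4 and the chain rule, $\max_i\|Q_i-\omega(U_i)\|\to0$ almost surely. Here $\omega$ is bounded, and $\omega(U)$ has mean zero and covariance $\Sigma$. Thus the $Q_i$ are bounded and $S=n^{-1}\sum_iQ_iQ_i^\top\to\Sigma$. Since $\Sigma$ is nonsingular, zero is eventually interior to the convex hull of the $Q_i$. Their mean $\bar Q$ equals $\hat\theta-\theta_0$ exactly.

We finish with the argument of Owen [11]. The Lagrange multiplier $t$ solves $\sum_iQ_i/(1+t^\top Q_i)=0$, which implies
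$$t^\top St\le(1+\|t\|\max_i\|Q_i\|)\,t^\top\bar Q.$$
Hence $t=O_p(n^{-1/2})$, and then $t=S^{-1}\bar Q+O_p(n^{-1})$. Consequently,
$$-2\log R(\theta_0)=2\sum_i\log(1+t^\top Q_i)=n\bar Q^\top S^{-1}\bar Q+o_p(1)\stackrel d\to\chi^2(k).\qquad∎$$

**Proof of Theorem 4.1.** (i) Since $C$ is not comonotone, $L(\mathbf1)>1$, and so $\hat b-b=O_p(n^{-1/2}+|\hat\vartheta-\vartheta|)$. Powers map $\mathcal S$ onto itself, so Theorem 2.1 gives
$$\sup_{x\in\mathcal S}|\hat L(x^{1/\hat b})^{\hat b}-L_{\hat b}(x)|=O_p(n^{-1/2}).$$
Finally, $L_b(x)=\ell(x^{a/b})^{b/a}$ is locally Lipschitz in $b$, uniformly on $\mathcal S$. Indeed, $\ell$ is Lipschitz, $1\le\ell\le d$ on $\mathcal S$, and $|s^r\log s|\le1/r$ for $s\in(0,1]$.

(ii) Let $(\psi,\ell)$ satisfy (4.1), and put
$$\psi_n(s)=(1-n^{-2})\psi(s)+n^{-2}\exp(-s^{\rho/2}).$$
On $(-\infty,0]^d$, the function $F(y)=\psi\{\ell(-y)\}$ is the distribution function of $-\phi(U)$. The function $\exp\{-\ell(-y)^{\rho/2}\}$ is a positive stable mixture of max-stable distribution functions. Hence $F^{(n)}(y)=\psi_n\{\ell(-y)\}$ is also a distribution function. Its copula is Archimax with parameters $(\psi_n,\ell)$ and converges uniformly to $C$.

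Samples of size $n$ from $F$ and $F^{(n)}$ differ by at most $1/n$ in total variation. However, $1-\psi(s)=o(s^{\rho/2})$, so each $\psi_n$ satisfies (4.1) with index $\rho/2$. The two attractors therefore have extremal coefficients $\ell(\mathbf1)^\rho$ and $\ell(\mathbf1)^{\rho/2}$, which are distinct and do not depend on $n$. No estimator is consistent both at $F$ and along $F^{(n)}$. ∎
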